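\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\sal}{Sal}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cell}[1]{\langle #1 \rangle}

\title[Minimality of locally finite arrangements]{A short proof of the minimality of locally finite hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lofano and Paolini that the Salvetti complex of a locally finite real arrangement carries Euclidean matchings, and that their Morse complexes are minimal.
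The matchings come from an induction on hyperplanes, with no use of shellability.
Minimality comes from one explicit cocycle for each chamber.
The argument treats finite and infinite arrangements at once, needs no prior knowledge of the Betti numbers, and applies to every valid order of the chambers.
\end{abstract}

\maketitle

\section{Introduction}

Consider a locally finite set $\A$ of affine hyperplanes in $\R^n$, and remove their complexifications from $\mathbb{C}^n$.
The resulting space $M(\A)$ is modeled, up to homotopy, by the Salvetti complex $\sal(\A)$ \cite{Sal87,Sal94}.
We are interested in \emph{minimal} models, meaning CW complexes in which every incidence number is zero.

For finite $\A$, minimal models exist by work of Dimca and Papadima \cite{DP03} and Randell \cite{Ran02}.
They were described in terms of the real structure in \cite{Yos07}, and by discrete Morse theory in \cite{SS07,Del08,dAD15}.
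Lofano and Paolini \cite{LP21} reached all locally finite arrangements, by means of what they call \emph{Euclidean matchings} (Definition~\ref{def:euclidean}).
The aim of this paper is to simplify the proof of their theorem.

\begin{maintheorem}[\cite{LP21}]
Let $\A$ be a locally finite arrangement in $\R^n$ and $x_0$ a generic point.
For a chamber $C$, let $F_C$ be the face whose relative interior contains the point of $C$ nearest to $x_0$.
\begin{enumerate}
\item[(a)] The complex $\sal(\A)$ has a Euclidean matching with base point $x_0$. This is a proper acyclic matching whose critical cells are the cells $\cell{C,F_C}$, one for each chamber $C$.
\item[(b)] The Morse complex of every such matching is minimal.
\end{enumerate}
\end{maintheorem}

It follows that the $k$-th Betti number of $M(\A)$ counts the chambers with $\codim F_C=k$ (Corollary~\ref{cor:betti}), which settles a conjecture of Drton and Klivans \cite{DK10}.
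Kabluchko \cite{Kab20} gave an independent and more elementary proof of this count for finite arrangements, in terms of the characteristic polynomial; it does not involve cell structures.
We know of no proof of the Main Theorem other than the original one.

In Section~\ref{sec:decomposition} we set up a decomposition of $\sal(\A)$ into pieces $N(C)$ indexed by the chambers, and a refinement of it into finite fibers.
The pieces are due to Delucchi \cite{Del08}.
The refinement and the notion of a \emph{valid order} of the chambers are taken from \cite{LP21}.
We prove everything that we need about them.

In Section~\ref{sec:matching} we match the cells of each fiber.
For this step, \cite{LP21} truncates a chamber to a polytope, shells the polytope, and analyzes the matching that \cite{Del08} associates with a shelling.
We use a direct induction instead (Lemma~\ref{lem:strata}).
It keeps from the line shellings of Bruggesser and Mani \cite{BM71} only the idea of walking along a generic segment.
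In Section~\ref{sec:euclidean} we show that ordering the chambers by their distance from $x_0$ is valid, because a convex set has only one point at which this distance is locally minimal.

The main simplification is in Section~\ref{sec:minimality}.
In \cite{LP21}, part (b) is deduced for finite $\A$ from the theorems of Orlik--Solomon \cite{OS80} and Zaslavsky \cite{Zas75}.
The infinite case is then reduced to the finite one, by adding generic hyperplanes and comparing matchings on two Salvetti complexes.
We replace both steps with one observation: \emph{the cells of least dimension in $N(C)$ add up to a cocycle of $\sal(\A)$}.
This gives minimality for every valid order, Euclidean or not (Theorem~\ref{thm:minimality}).

Cocycles of this kind have a history.
Explicit cochains were used to compute the cohomology of the Salvetti complex by Gelfand and Rybnikov \cite{GR90} and by Bj\"orner and Ziegler \cite{BZ92}.
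Closest to ours are the Borel--Moore cycles of Ito and Yoshinaga \cite{IY12}, which are products of a real polyhedron and an imaginary subspace, and which they trace back to \cite{VG87}.
They pair these cycles with the cells of an already known minimal model of a finite arrangement.
Here a cellular analogue serves to prove minimality itself.

Beyond elementary convexity, we rely only on Salvetti's construction and on the fundamental theorem of discrete Morse theory.

\section{Background and notation}

\subsection{Hyperplane arrangements}

Throughout, $\A$ is a locally finite arrangement in $\R^n$.
Its \emph{faces} are taken to be closed, and their relative interiors partition $\R^n$.
The $n$-dimensional faces are the \emph{chambers}, and they form a set $\Ch$.
A \emph{flat} is a non-empty intersection of hyperplanes of $\A$, with $\R^n$ included.
The affine span $|F|$ of a face $F$ is a flat.

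If $X$ is a face or a flat, $\A_X$ is the finite set of hyperplanes containing $X$, and $\pi_X(C)$ is the chamber of $\A_X$ that contains a given $C\in\Ch$.
We write $s(C,E)$ for the finite set of hyperplanes that separate two chambers $C$ and $E$.
The chamber $E$ is determined by $C$ and $s(C,E)$, and every hyperplane in $s(C,E)$ contains $C\cap E$.

The Salvetti complex has a cell $\cell{D,F}$ of dimension $\codim F$ for every chamber $D$ and face $F\subseteq D$.
The map $\pi_F$ is a bijection from the chambers containing $F$ to the chambers of $\A_F$.
We may therefore write this cell as $(F,K)$, where $K=\pi_F(D)$.
In this notation the face relation reads
\[
(F',K')\le (F,K) \quad\Longleftrightarrow\quad F'\supseteq F \text{ and } K'\supseteq K .
\]

\begin{theorem}[\cite{Sal87,Sal94}]
These pairs form the poset of cells of a regular CW complex $\sal(\A)$, which is homotopy equivalent to $M(\A)$.
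\end{theorem}

By construction, $(F,K)$ is a copy of the cell dual to $F$, which is a disc transverse to $F$.
Its face $(F',K')$ corresponds to the cell dual to $F'$.
We orient the normal space $X^\perp$ of each flat $X$, and use $|F|^\perp$ to orient $(F,K)$.
The incidence numbers are then given by the usual rule.
If $(F',K')$ is a facet of $(F,K)$, let $v$ be the normal vector to $F$ that points into $F'$. Then
\begin{equation}\label{eq:sign}
[(F,K):(F',K')]=
\begin{cases}
+1 & \text{if $\R v\oplus |F'|^\perp=|F|^\perp$ as oriented spaces},\\
-1 & \text{otherwise}.
\end{cases}
\end{equation}

\subsection{Discrete Morse theory}

Let $P$ be a ranked poset.
Draw an arrow $\sigma\to\tau$ whenever $\tau<\sigma$ and the ranks differ by one.
A \emph{matching} is a set of arrows no two of which share an endpoint, and the unmatched elements are \emph{critical}.
The matching is \emph{acyclic} if reversing its arrows creates no directed cycle.

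A \emph{grading} is an order-preserving map $\varphi$ from $P$ to a poset $Q$.
It is \emph{compact} if every set $\varphi^{-1}(Q_{\le q})$ is finite.
A matching is \emph{homogeneous} if each matched pair lies in a fiber of $\varphi$, and \emph{proper} if it is homogeneous for some compact grading.
A union of acyclic matchings on the fibers of a grading is acyclic: $\varphi$ weakly decreases along every directed path, so a cycle would lie in one fiber.
This is known as \emph{patchwork} \cite[Theorem 11.10]{Koz08}.

\begin{theorem}[{\cite{For98,Cha00}, \cite[Sections 3.2 and 3.4]{Bat02}}]\label{thm:morse}
Let $\M$ be a proper acyclic matching on the cells of a regular CW complex.
Then the complex is homotopy equivalent to a CW complex, the \emph{Morse complex} of $\M$, with one $k$-cell for each critical $k$-cell.
For critical cells $\sigma$ and $\tau$ of dimensions $k+1$ and $k$, the incidence number in the Morse complex is
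\begin{equation}\label{eq:paths}
[\sigma:\tau]_\M=\sum\, [\sigma:\tau_0]\prod_{i=1}^{r}\bigl(-[\sigma_i:\tau_{i-1}]\,[\sigma_i:\tau_i]\bigr).
\end{equation}
The sum runs over the alternating paths $\sigma\searrow\tau_0\nearrow\sigma_1\searrow\tau_1\nearrow\cdots\searrow\tau_r=\tau$ with $r\ge0$, where $\nearrow$ is a reversed arrow of $\M$ and $\searrow$ is an arrow not in $\M$.
\end{theorem}

Only finitely many alternating paths start at a given cell, since they stay in a finite set and never repeat a cell.

\section{Decomposition of the Salvetti complex}
\label{sec:decomposition}

Fix an enumeration $C_0,C_1,C_2,\dots$ of $\Ch$, finite or infinite.
Let $N(C)$ be the set of cells $(F,K)$ such that $C$ is the first chamber contained in $K$.
These sets partition $\sal(\A)$.

\begin{definition}[Valid order \cite{LP21}]
The order is \emph{valid} if each chamber $C$ has a face $F_C$, with span $X_C=|F_C|$, such that for every flat $X$
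\begin{equation}\label{eq:valid}
C \text{ is the first chamber contained in } \pi_X(C) \quad\Longleftrightarrow\quad X\subseteq X_C .
\end{equation}
\end{definition}

For the rest of this section the order is assumed to be valid.
Applying \eqref{eq:valid} to $X=|F|$ gives
\begin{equation}\label{eq:N}
N(C)=\{(F,\pi_F(C)) \mid F\subseteq X_C\}.
\end{equation}
In particular $\cell{C,F_C}\in N(C)$.

Define $\eta\colon\sal(\A)\to\Ch\times\Ch$ by $\eta(F,K)=(C,E)$, where $C$ is the first chamber contained in $K$, and $E$ is the chamber that contains $F$ and is separated from $K$ by every hyperplane of $\A_F$.
By \eqref{eq:N}, the fibers are
\begin{equation}\label{eq:fiber}
\eta^{-1}(C,E)=\{(F,\pi_F(C)) \mid F\subseteq E\cap X_C \text{ and } \A_F\subseteq s(C,E)\}.
\end{equation}
They are finite, because a face $F$ of $E$ is determined by $\A_F$.
Write $(C',E')\preceq(C,E)$ if $C'$ is not later than $C$ and $s(C,E')\subseteq s(C,E)$.

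\begin{lemma}\label{lem:grading}
The transitive closure of $\preceq$ is a partial order, for which $\eta$ is a compact grading.
\end{lemma}

\begin{proof}
A pair $(C_i,E)$ has finitely many predecessors under $\preceq$.
Passing to a predecessor other than the pair itself lowers $(i,\#s(C_i,E))$ lexicographically.
So the transitive closure is a partial order, and by K\"onig's lemma finitely many pairs lie below any given one.

It remains to see that $\eta$ preserves the order.
Let $(F',K')\le(F,K)$ have images $(C',E')$ and $(C,E)$.
Since $K'\supseteq K$, the chamber $C'$ is not later than $C$.
Let $H\in s(C,E')$.
If $H\supseteq F$, then $H\in s(C,E)$ by \eqref{eq:fiber}.
Otherwise $H$ does not separate $E$ from $E'$, as both contain $F$, and again $H\in s(C,E)$.
\end{proof}

\section{Construction of the matching}
\label{sec:matching}

Let $U$ be an open convex subset of a real affine space $X$, and let $B$ be a finite set of affine functions on $X$.
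Divide the set
\[
P(U,B)=\{x\in U \mid h(x)\ge0 \text{ for all } h\in B\}
\]
into non-empty \emph{strata}, according to which functions of $B$ vanish.
We order the strata by inclusion of these sets of functions, and rank them by codimension.

\begin{lemma}\label{lem:strata}
Suppose that $B\neq\emptyset$ and that all the functions in $B$ are negative at some point $y\in U$.
Then the strata of $P(U,B)$ have an acyclic matching with no critical element.
\end{lemma}

\begin{proof}
We use induction on $\#B$, and we may assume that $P(U,B)\ne\emptyset$.
Take a segment from $y$ to a point of $P(U,B)$ and prolong it slightly.
It now ends at a point $z\in U$ where all the functions are positive.
Thus each $h\in B$ defines a hyperplane, which is crossed by the segment $[y,z]$.
After a small perturbation of $z$, distinct hyperplanes are crossed at distinct points.

Let $H$ be the first hyperplane crossed, at the point $y_0$, and let $H^+$ be the open side of $H$ that contains $z$.
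Let $B'\subsetneq B$ consist of the functions that do not define $H$.
The remaining functions are positive exactly on $H^+$, so
\[
P(U,B)=P(U\cap H,\,B'|_H)\ \sqcup\ P(U\cap H^+,\,B'),
\]
and this splitting respects the strata.

If $B'=\emptyset$, the only strata are $U\cap H$ and $U\cap H^+$, and we match them with each other.
Otherwise, the functions of $B'$ are negative at $y_0\in U\cap H$, and also at a point of $U\cap H^+$ just beyond $y_0$.
By induction, each of the two parts has an acyclic matching with no critical element.
The strata contained in $H$ form an upper set, so the union of the two matchings is acyclic by patchwork.
\end{proof}

\begin{theorem}\label{thm:matching}
For every valid order, $\sal(\A)$ has an acyclic matching that is homogeneous with respect to $\eta$, hence proper, and whose critical cells are exactly the cells $\cell{C,F_C}$ for $C\in\Ch$.
\end{theorem}

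\begin{proof}
By Lemma~\ref{lem:grading} and patchwork, it suffices to work in one non-empty fiber $\eta^{-1}(C,E)$ at a time.
Put $X=X_C$, and note that $\A_X\subseteq s(C,E)$ by \eqref{eq:fiber}.
Define each $H\in\A$ by an affine function $h_H$ that is non-positive on $C$, and let
\begin{align*}
U&=\{x\in X \mid h_H(x)<0 \text{ for all } H\in\A\setminus s(C,E)\},\\
B&=\{\,h_H|_X \mid H\in s(C,E)\setminus\A_X\}.
\end{align*}
The set $U$ is convex, and it is open in $X$ by local finiteness.
The points of $P(U,B)$ are the points of $E\cap X$ that lie on no hyperplane outside $s(C,E)$.
Hence the strata are the relative interiors of the faces $F$ in \eqref{eq:fiber}.
This identifies the poset of strata with the fiber, up to a shift of the rank.

Choose $y$ in the relative interior of $F_C$.
Then $h_H(y)<0$ for all $H\notin\A_X$, so $y\in U$ and all the functions in $B$ are negative at $y$.
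If $B\ne\emptyset$, Lemma~\ref{lem:strata} matches the whole fiber.
If $B=\emptyset$, then $s(C,E)=\A_X$ and $U$ is the relative interior of $F_C$, so the fiber is the single cell $\cell{C,F_C}$.
Conversely, $\eta(\cell{C,F_C})$ is a pair $(C,E)$ with $s(C,E)=\A_X$, so this case occurs exactly once for each $C$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:strata} also contains the result of \cite[Section 4]{LP21} on the faces of a polytope that are visible from an outside point $y$.
Let $B$ consist of the functions defining the visible facets, and let $U$ be the set where the other facet inequalities are strict.
\end{remark}

\section{Euclidean matchings}
\label{sec:euclidean}

Call $x_0\in\R^n$ \emph{generic} if $d(x_0,Y)>d(x_0,X)$ for all flats $Y\subsetneq X$, where $d$ is the Euclidean distance.
This excludes countably many proper affine subspaces, namely the sets $Y+X^\perp$.
It is one of the two conditions imposed in \cite{LP21}, and we shall not need the other.

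Fix a generic point $x_0$.
A \emph{Euclidean order} lists the chambers by non-decreasing distance from $x_0$, with ties broken arbitrarily.
Such enumerations exist because a ball meets finitely many chambers.
Let $x_C$ be the point of $C$ nearest to $x_0$, and let $F_C$ be the face with $x_C$ in its relative interior.
Then $X_C=|F_C|$ is the intersection of the hyperplanes through $x_C$.

\begin{lemma}\label{lem:euclidean}
Every Euclidean order is valid, with these faces $F_C$.
\end{lemma}

\begin{proof}
On a closed convex set, the distance from $x_0$ has exactly one point of local minimum, the nearest point.
Let $X$ be a flat, let $K=\pi_X(C)$, and let $p$ be the point of $K$ nearest to $x_0$.

We claim that every $H\in\A$ through $p$ belongs to $\A_X$.
Let $Y\supseteq X$ be the intersection of the hyperplanes of $\A_X$ through $p$.
A neighborhood of $p$ in $Y$ lies in $K$, so $p$ is the point of $Y$ nearest to $x_0$.
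Thus $d(x_0,Y\cap H)=d(x_0,Y)$, and genericity gives $H\supseteq Y\supseteq X$.

By the claim, no hyperplane through $p$ separates two chambers contained in $K$.
So exactly one of these chambers contains $p$, and all the others are strictly farther from $x_0$.
Therefore $C$ is the first chamber contained in $K$ if and only if $x_C=p$.

If $x_C=p$, the claim gives $X\subseteq X_C$.
Conversely, if $X\subseteq X_C$, then every hyperplane through $x_C$ belongs to $\A_X$.
Hence $C$ and $K$ coincide near $x_C$, so $x_C$ is a point of local minimum on $K$, and $x_C=p$.
This proves \eqref{eq:valid}.
\end{proof}

\begin{definition}[Euclidean matching \cite{LP21}]\label{def:euclidean}
An acyclic matching on $\sal(\A)$ is \emph{Euclidean} with base point $x_0$ if it is homogeneous with respect to the map $\eta$ of a Euclidean order for $x_0$, and its critical cells are exactly the cells $\cell{C,F_C}$.
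\end{definition}

Lemma~\ref{lem:euclidean} and Theorem~\ref{thm:matching} prove part (a) of the Main Theorem.

\section{Minimality}
\label{sec:minimality}

Let $X$ be a flat of codimension $k$, and let $K$ be a chamber of $\A_X$.
Define a cellular $k$-cochain $\omega_{X,K}$ on $\sal(\A)$ by giving it the value $1$ on the cells $(F,K)$ with $|F|=X$, and $0$ on all other $k$-cells.

\begin{lemma}\label{lem:cocycle}
The cochain $\omega_{X,K}$ vanishes on boundaries.
\end{lemma}

\begin{proof}
Let $(G,L)$ be a $(k+1)$-cell.
If $G\not\subseteq X$, none of its facets is in the support of $\omega_{X,K}$.
If $G\subseteq X$, then $G$ has codimension one in $X$.
So exactly two faces $F_+$ and $F_-$ contain $G$ and span $X$, one on each side of $G$.
The corresponding facets of $(G,L)$ are $(F_+,K')$ and $(F_-,K')$, where in both cases $K'$ is the chamber of $\A_X$ containing $L$.
The cochain takes the same value on these two facets, and their incidence numbers are opposite by \eqref{eq:sign}.
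\end{proof}

\begin{theorem}[Minimality]\label{thm:minimality}
Fix a valid order.
Let $\M$ be a proper acyclic matching on $\sal(\A)$ whose critical cells are the cells $\cell{C,F_C}$, and such that each matched pair lies in one of the sets $N(C)$.
Then the Morse complex of $\M$ is minimal.
\end{theorem}

\begin{proof}
Let $\sigma$ be a critical $(k+1)$-cell and $\tau=\cell{C,F_C}$ a critical $k$-cell.
Call a $k$-cell $\rho$ \emph{rising} if it is matched with a $(k+1)$-cell $\rho^+$.
Let $\Phi$ be the endomorphism of the group of $k$-chains that fixes the non-rising cells and sends a rising cell $\rho$ to
\[
\Phi(\rho)=\rho-[\rho^+:\rho]\,\partial\rho^+=-\sum_{\rho'\ne\rho}[\rho^+:\rho]\,[\rho^+:\rho']\,\rho'.
\]
The second expression shows that $\Phi$ extends alternating paths by a step $\rho\nearrow\rho^+\searrow\rho'$, with the weight prescribed by \eqref{eq:paths}.
Finitely many such paths start at $\sigma$.
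So, for large $r$, the chain $c=\Phi^r(\partial\sigma)$ involves no rising cell, and the coefficient of $\tau$ in $c$ is $[\sigma:\tau]_\M$.
The first expression shows that $c$ is a boundary.

Let $\omega=\omega_{X,K}$ with $X=X_C$ and $K=\pi_X(C)$.
By \eqref{eq:N}, the support of $\omega$ is the set of $k$-cells of $N(C)$, and $N(C)$ has no cell of smaller dimension.
Each of these $k$-cells, except $\tau$, is matched within $N(C)$ and is therefore rising.
Thus $\omega(c)$ is the coefficient of $\tau$ in $c$, and Lemma~\ref{lem:cocycle} gives
\[
[\sigma:\tau]_\M=\omega(c)=0. \qedhere
\]
\end{proof}

Each fiber of $\eta$ lies in one of the sets $N(C)$.
By Lemmas~\ref{lem:grading} and~\ref{lem:euclidean}, every Euclidean matching therefore satisfies the hypotheses of Theorem~\ref{thm:minimality}.
This proves part (b), and completes the proof of the Main Theorem.

\begin{corollary}[Betti numbers]\label{cor:betti}
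For a generic point $x_0$, the group $H_k(M(\A);\Z)$ is free abelian, with a basis indexed by the chambers $C$ such that $\codim F_C=k$.
In particular, when $\A$ is finite, the Poincar\'e polynomial of $M(\A)$ is $\sum_{C\in\Ch}t^{\,\codim F_C}$.
\end{corollary}

\begin{proof}
The Morse complex of a Euclidean matching is homotopy equivalent to $M(\A)$, has one $k$-cell for each such chamber, and has zero cellular differential.
\end{proof}

\end{document}
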